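\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\dia}[2]{\langle #1\rangle_{#2}}
\newcommand{\bx}[2]{[#1]_{#2}}
\newcommand{\dneq}{\mathrel{\not\doteq}}
\newcommand{\I}{\mathcal I}
\newcommand{\R}[1]{\mathcal R_{#1}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tb}{\mathcal T}
\newcommand{\Tx}{\mathcal T_{\sqsubseteq}}
\newcommand{\NExp}{\textsc{NExpTime}}

\title{Terminating Tableaux for Graded Hybrid Logic\\ by Cloning Blocked Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a result of Kaminski, Schneider and Smolka: graded
hybrid logic with global modalities, reflexivity, transitivity and role
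hierarchies is decided in \NExp{} by a cumulative tableau calculus with
pattern-based blocking. Completeness rests on one construction, in which a
blocked node takes over the label and the successors of its blocker with the two
nodes exchanged. Termination follows by a direct count. The original calculus
turns out to be incomplete for graded boxes over reflexive roles. Our version
covers the whole language, and the same lemmas verify the original calculus on
all inputs without such boxes.
\end{abstract}

\section{Introduction}

Graded modalities~\cite{Fine} count successors. The diamond $\dia rn t$ asks for
more than $n$ $r$-successors that satisfy $t$, and the box $\bx rn t$ tolerates
at most $n$ that do not. Together with nominals, transitive roles and role
hierarchies, they make up the description logic $\mathcal{SHOQ}$~\cite{HS}. The
logic considered here also has reflexive roles and graded global modalities.

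Kaminski, Schneider and Smolka~\cite{KSS} gave a tableau calculus for this logic
that is cumulative (formulas are only ever added), needs no strategy for rule
application, and stops after exponentially many steps. Its termination device is
pattern-based blocking~\cite{KS1,KS2}, which does without an order on the nodes.
Their completeness proof passes through three kinds of branches. An open maximal
branch is quasi-evident. Edges are copied to one blocked node at a time, under a
five-part invariant, until the branch is pre-evident. A closure operation then
makes it evident, and evident branches have models. Their termination proof
combines a count of patterns with two potential functions.

We obtain the result from a single notion of evidence, with no iterated
completion and no potential functions. The idea is to make a blocked node $X$ a
\emph{clone} of its blocker $X^*$. It receives the whole label of $X^*$, and its
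successors are the images of the successors of $X^*$ under the transposition of
$X$ and $X^*$. This can be done for all blocked nodes at once. A permutation
preserves cardinalities, inclusions and the set of all nodes, and this one turns
a loop at $X^*$ into a loop at $X$. One observation thus accounts for grades,
role hierarchies, global modalities and reflexivity. Nominals need no rules of
their own, since a global box can say that they hold at only one state.

To make cloning possible, we let a pattern contain all expressions at a node,
whereas in~\cite{KSS} it contains only diamonds and boxes. Some change is
unavoidable, because the calculus of~\cite{KSS} fails to refute an unsatisfiable
set of eight formulas (Example~\ref{exa:gap}). The failure needs a graded box
over a reflexive role. For all other inputs we also prove the original calculus
correct.

Our rules, the treatment of equality, the restriction of blocking to nodes
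without outgoing edges, and the idea of counting patterns are taken
from~\cite{KSS,KS2}. Comparing whole labels and letting a blocked node inherit
from its blocker goes back to~\cite{BDS,BBH}. Copies of blockers, and the
propagation of boxes along transitive subroles, are familiar from~\cite{HST}.
The encoding of nominals by counting is standard~\cite{Tobies}. A recent system
description~\cite{OWL} notes, for a different blocking test, that a loop at the
blocker can make its copy exceed a number restriction. What we add is the
transposition argument, the shorter termination count, and the counterexample.
The proofs use no result from the literature.

We first fix the language. Section~\ref{sec:calc} then presents the calculus and
the complete proof of the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:modal}, on which that proof does not depend, returns to the
calculi of~\cite{KSS}.

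\section{Graded Hybrid Logic with Role Assertions}

We use \emph{nominals} $x,y,z$, \emph{propositional variables} $p$, and
\emph{roles} $r,s$, among them the \emph{universal role} $u$. \emph{Atoms} $a$,
\emph{expressions} $t$ and \emph{formulas} $\varphi$ are given by
\begin{align*}
a &~::=~ p \mid \dot x\\
t &~::=~ a \mid \neg a \mid t\land t \mid t\lor t \mid \dia rn t \mid \bx rn t
   \qquad (n\ge 0)\\
\varphi &~::=~ t\,x \mid rxy \mid x\doteq y \mid x\dneq y \mid r\sqsubseteq s
   \mid Rr \mid Tr
\end{align*}
Formulas $rxy$ are \emph{edges}. The last three forms are \emph{assertions}, and
$u$ does not occur in them.

An \emph{interpretation} $\I$ has a nonempty set of states. It assigns a state
to each nominal, a set of states to each propositional variable, and a binary
relation to each role, where $\I u$ is the full relation. The atom $\dot x$
holds exactly at $\I x$. The expression $\dia rn t$ holds at a state if more
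than $n$ of its $r$-successors satisfy $t$, and $\bx rn t$ holds if at most $n$
of them falsify $t$. The formula $t\,x$ says that $t$ holds at $\I x$. Edges,
equations and disequations have their usual meaning. The assertions say that
$\I r\subseteq\I s$, that $\I r$ is reflexive, and that $\I r$ is transitive.
The global modalities $E_n$ and $A_n$ of~\cite{KSS} are $\dia un$ and $\bx un$.
Since $\neg\dia rn t$ is equivalent to $\bx rn\neg t$, negation normal form is
no loss of generality.

Given a set $\Gamma$ of formulas, let $\le$ be the least preorder on roles with
$r\le s$ for all $r\sqsubseteq s\in\Gamma$. A role $r$ is \emph{reflexive} if
$Rs\in\Gamma$ for some $s\le r$, and \emph{simple} if $Ts\in\Gamma$ for no
$s\le r$. Note that $u$ is simple. An \emph{input} is a finite set of formulas
in which boxes $\bx rn t$ with $n>0$ occur only for simple $r$. This is the
restriction made in~\cite{KSS}; diamonds are unrestricted. We assume that an
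input mentions some nominal, and we measure its size with grades written in
binary.

\section{A Calculus with Full Patterns}\label{sec:calc}

\subsection{Branches}

A \emph{branch} is an input that contains, for each atom $\dot z$ occurring in
it, the \emph{nominal axioms}
\[
\dot z\,z \qquad\text{and}\qquad (\bx u1\neg\dot z)\,z .
\]
These formulas are valid. Adding them to an input yields its \emph{initial
branch}.

Let $\Gamma$ be a branch. Its equations generate an equivalence relation on the
nominals occurring in $\Gamma$. We call the classes \emph{nodes} and write
$\bar x$ for the node of $x$. The \emph{pattern} of a node $X$ is
\[
P(X):=\{t \mid t\,x\in\Gamma \text{ for some } x\in X\}.
\]
The set $S_r(X)$ of \emph{$r$-successors} of $X$ consists of
\begin{itemize}
\item the nodes $\bar y$ such that $sxy\in\Gamma$ for some $x\in X$ and $s\le r$,
\item the node $X$ itself if $r$ is reflexive, and
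\item all nodes if $r=u$.
\end{itemize}
The branch is \emph{closed} if some pattern contains both $a$ and $\neg a$, or
if $\bar x=\bar y$ for some $x\dneq y\in\Gamma$. Otherwise it is \emph{open}.
Closed branches are unsatisfiable.

\subsection{Evidence}

A \emph{graph over $\Gamma$} is a pair $(L,F)$ that gives each node $X$ a
\emph{label} $L(X)$, consisting of expressions that occur in $\Gamma$, and for
each role $r$ a set of nodes $F_r(X)$, such that
\[
L(X)\supseteq P(X),\qquad F_r(X)\supseteq S_r(X),\qquad
F_r(X)\subseteq F_s(X)\ \text{ whenever } r\le s .
\]
In particular, $(P,S)$ is a graph over $\Gamma$. Put
$B_s(X):=\{t\mid \bx r0 t\in L(X)\text{ for some } r\ge s\}$. A node $X$ is
\emph{evident} in $(L,F)$ if the following conditions hold.
\[
\begin{array}{l@{\qquad}r@{~~\Rightarrow~~}l}
(\neg) & a\in L(X) & \neg a\notin L(X)\\[2pt]
(\land) & t_1\land t_2\in L(X) & t_1\in L(X)\text{ and } t_2\in L(X)\\[2pt]
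(\lor) & t_1\lor t_2\in L(X) & t_1\in L(X)\text{ or } t_2\in L(X)\\[2pt]
(\Diamond) & \dia rn t\in L(X) & |\{Y\in F_r(X)\mid t\in L(Y)\}|>n\\[2pt]
(\Box) & \bx rn t\in L(X) & |\{Y\in F_r(X)\mid t\notin L(Y)\}|\le n\\[2pt]
(T) & Ts\in\Gamma,\ Y\in F_s(X) & B_s(X)\subseteq B_s(Y)
\end{array}
\]
The graph is \emph{evident} if all of its nodes are.

\begin{thm}[Model Existence]\label{thm:model}
If there is an evident graph over an open branch $\Gamma$, then $\Gamma$ has a
model whose states are its nodes.
\end{thm}

\begin{proof}
Let $(L,F)$ be evident. We read $F_r$ as a binary relation and write $F_r^+$ for
its transitive closure. Put $\I x:=\bar x$ for the nominals of $\Gamma$,
$\I p:=\{X\mid p\in L(X)\}$, and
\[
\I r:=F_r\cup\bigcup\{F_s^+\mid s\le r,\ Ts\in\Gamma\}.
\]
Since $\I r\supseteq S_r$, the relation $\I u$ is full, and the edges and
reflexivity assertions hold. Inclusion assertions hold because $\I r$ grows with
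$r$. If $Tr\in\Gamma$, then $\I r=F_r^+$ is transitive. Equations hold by the
definition of nodes, and disequations hold because $\Gamma$ is open.

It remains to show, by induction on $t$, that $t\in L(X)$ implies that $t$ holds
at $X$. The cases $p$, $\neg p$, $\land$ and $\lor$ are immediate.
\begin{itemize}
\item $\dot z$ and $\neg\dot z$. By the nominal axioms, $L(\bar z)$ contains
  $\dot z$ and $\bx u1\neg\dot z$. By $(\neg)$ it lacks $\neg\dot z$. So by
  $(\Box)$ every other label contains $\neg\dot z$, and therefore lacks
  $\dot z$.
\item $\dia rn t$. Use $(\Diamond)$ and $F_r\subseteq\I r$.
\item $\bx rn t$ with $n>0$. Then $r$ is simple, so $\I r=F_r$ and $(\Box)$
  applies.
\item $\bx r0 t$. Let $(X,Y)\in\I r$. We show $t\in L(Y)$. If $Y\in F_r(X)$,
  this is $(\Box)$. Otherwise there is an $F_s$-path $X,\dots,Z,Y$ with
  $s\le r$ and $Ts\in\Gamma$. By $(T)$ we have $t\in B_s(X)\subseteq B_s(Z)$, so
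  $\bx{r'}0 t\in L(Z)$ for some $r'\ge s$. As $Y\in F_{r'}(Z)$, condition
  $(\Box)$ gives $t\in L(Y)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Tableau Rules}

Figure~\ref{fig:rules} shows the calculus $\Cc$. A rule adds one of its
alternatives, separated by bars, to the branch. It may be applied only to an
open branch, and only to a premise for which the evidence condition of the same
name fails at $\bar x$ in $(P,S)$. Hence each alternative contains a new
formula. No rule introduces an assertion, a new atom or a new box of positive
grade, so branches are extended to branches and $\le$ stays the same. Blocking
is defined in Sect.~\ref{sec:control}. A \emph{derivation} is a sequence of rule
applications, each with a choice of alternative. A branch is \emph{maximal} if
no rule applies to it.

\begin{figure}[t]
\[
\R\land~\dfrac{(t_1\land t_2)\,x}{t_1x,~t_2x}
\qquad\qquad
\R\lor~\dfrac{(t_1\lor t_2)\,x}{t_1x~\mid~t_2x}
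\]
\[
\R\Diamond~\dfrac{\dia rn t\,x}{rxy_i,~t\,y_i~~(i\le n),\quad y_i\dneq y_j~~(i<j\le n)}
\quad
\begin{array}{l}
y_0,\dots,y_n\text{ distinct and fresh,}\\ \bar x\text{ not blocked}
\end{array}
\]
\[
\R\Box~\dfrac{\bx rn t\,x}{t\,y_0~\mid~\cdots~\mid~t\,y_n~\mid~y_i\doteq y_j~~(i<j\le n)}
\quad
\begin{array}{l}
\bar y_0,\dots,\bar y_n\in S_r(\bar x)\text{ distinct,}\\
t\notin P(\bar y_i)\text{ for all } i
\end{array}
\]
\[
\R T~\dfrac{Ts,~~\bx r0 t\,x}{\bx s0 t\,y}
\quad s\le r,~~\bar y\in S_s(\bar x),~~t\notin B_s(\bar y)
\]
\caption{The calculus $\Cc$. In $\R\Box$, each equation is a separate
alternative. In $\R T$, the set $B_s$ is taken in $(P,S)$.}
\label{fig:rules}
\end{figure}

\begin{prop}[Soundness]\label{prop:sound}
If a rule is applied to a satisfiable branch, then one of the resulting branches
is satisfiable.
\end{prop}

\begin{proof}
In a model $\I$ of the branch, $\bar y\in S_r(\bar x)$ implies
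$(\I x,\I y)\in\I r$. So in $\R\Box$, either two of the $y_i$ denote the same
state or one of them satisfies $t$. In $\R T$, every $s$-successor of $\I y$ is
an $s$-successor, hence an $r$-successor, of $\I x$. In $\R\Diamond$, interpret
the fresh nominals as $n+1$ witnesses of the diamond. The other two rules are
clear.
\end{proof}

\subsection{Control}\label{sec:control}

A node $X$ is \emph{active} if the branch contains an edge $rxy$ with $x\in X$.
It is \emph{blocked} if it is not active and $P(X)\subseteq P(Y)$ for some
active node $Y$.

A blocked node must obtain its successors from elsewhere. Suppose that $Y$
blocks $X$, that $r$ is reflexive, and that $S_r(Y)=\{Y,Z\}$. Copying this set
would give $X$ the three successors $X,Y,Z$, which may be one too many.
Exchanging $X$ and $Y$ gives it $\{X,Z\}$. The exchange is harmless once $X$ and
$Y$ carry the same label.

\begin{thm}[Cloning]\label{thm:clone}
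There is an evident graph over every open and maximal branch.
\end{thm}

\begin{proof}
Every node that is not blocked is evident in $(P,S)$: condition $(\neg)$ holds
because the branch is open, and the others hold because no rule applies.

If $X$ is not blocked, let $X^*:=X$. Otherwise let $X^*$ be an active node with
$P(X)\subseteq P(X^*)$. In both cases $X^*$ is not blocked, so $X^{**}=X^*$. Let
$\sigma_X$ be the permutation of the nodes that exchanges $X$ and $X^*$ and
fixes the rest. Define
\[
L(X):=P(X^*),\qquad F_r(X):=\sigma_X\bigl(S_r(X^*)\bigr).
\]

This is a graph over the branch. Clearly $L(X)\supseteq P(X)$, and $\sigma_X$
preserves inclusions between successor sets. If $X$ is not blocked, then
$F_r(X)=S_r(X)$. If $X$ is blocked, no edge leaves it, so $S_r(X)$ is the set of
all nodes (for $r=u$), or $\{X\}$ (for reflexive $r$), or empty. As $\sigma_X$
is onto and sends $X^*$ to $X$, we have $F_r(X)\supseteq S_r(X)$ in each case.

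Since $L(X)=L(X^*)$, the permutation $\sigma_X$ preserves $L$. Thus
\[
L(\sigma_X Y)=L(Y)\supseteq P(Y)\qquad\text{for all nodes } Y.
\]
Now compare $X$ in $(L,F)$ with $X^*$ in $(P,S)$. The two have the same label,
$\sigma_X$ maps $S_r(X^*)$ bijectively onto $F_r(X)$, and each successor is
mapped to one whose label is at least as large. Every evidence condition remains
true when the labels of the successors are enlarged. As $X^*$ is evident in
$(P,S)$, the node $X$ is evident in $(L,F)$.
\end{proof}

\subsection{Termination}

Fix an input of size $N$, and let $k\le N$ be the number of its nominals. Let
$\Sigma$ consist of the subexpressions of the initial branch, together with
$\bx s0 t$ for each such subexpression $\bx r0 t$ and each $s\le r$. The rules
never produce an expression outside $\Sigma$, and $m:=|\Sigma|=O(N^2)$.

\begin{lem}\label{lem:count}
A derivation from the initial branch applies $\R\Diamond$ at most $m(k+2^m)$
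times.
\end{lem}

\begin{proof}
Call $x$ a \emph{founder} if it occurs in the input, or if $\R\Diamond$ is
applied to some $\dia rn t\,x$ while $\bar x$ is not active. In the second case,
record the pattern that $\bar x$ has at that step. From then on $\bar x$ is
active and its pattern includes the recorded one, so every inactive node with
the recorded pattern is blocked. Hence no pattern is recorded twice, and there
are at most $k+2^m$ founders.

Every active node contains a founder, since nodes become active only through an
input edge, through a step as above, or by merging with an active node. So each
application of $\R\Diamond$ to a formula $\dia rn t\,x$ can be charged to a pair
$(f,\dia rn t)$, where $f\in\bar x$ is a founder. On every later open branch,
the nominals $y_0,\dots,y_n$ introduced by this application lie in distinct
$r$-successors of $\bar f$ whose patterns contain $t$. So $(\Diamond)$ never
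again fails for $\dia rn t$ at $\bar f$, and no pair is charged twice.
\end{proof}

\begin{thm}[Decision Procedure]\label{thm:main}
Consider the derivations in $\Cc$ from the initial branch of an input of size
$N$, with rules applied in any order.
\begin{enumerate}
\item Every derivation has length $2^{O(N^2)}$.
\item Every open and maximal branch so obtained has a model with $2^{O(N^2)}$
  states.
\item The input is satisfiable if and only if some choice of alternatives leads
  to an open and maximal branch.
\end{enumerate}
The calculus therefore decides satisfiability in \NExp.
\end{thm}

\begin{proof}
Only $\R\Diamond$ introduces nominals, and at most $2^N$ at a time. By
Lemma~\ref{lem:count}, a derivation involves $v=2^{O(N^2)}$ nominals. It can add
at most $mv$ formulas $t\,x$ and at most $(N+3)v^2$ edges, equations and
disequations. Each step adds at least one formula, which proves (1).
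Theorems~\ref{thm:clone} and~\ref{thm:model} give (2), and with it the ``if''
part of (3). If the input is satisfiable, then Proposition~\ref{prop:sound} lets
us keep the branch satisfiable, hence open, at every step, and by (1) we reach a
maximal branch.

Finally, computing the nodes, patterns and successor sets, and then counting,
suffices to test whether a branch is open and to find an applicable rule if
there is one. A step therefore takes time polynomial in $2^N$ and the size of
the branch. A machine that guesses the alternatives runs in time $2^{O(N^2)}$.
\end{proof}

\section{Restricting Patterns to Diamonds and Boxes}\label{sec:modal}

In our notation, the full calculus $\Tx$ of~\cite{KSS} differs from $\Cc$ as
follows.
\begin{itemize}
\item Blocking compares the sets $M(X)$ of those diamonds and boxes in $P(X)$
  whose role is not $u$.
\item There are no nominal axioms. Instead, two rules derive $z\doteq x$ from
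  $\dot z\,x$ and $z\dneq x$ from $\neg\dot z\,x$. Clashes are marked by rules
  that add $\bot$.
\item Diamonds over $u$ are never blocked, and their expansion adds no edges.
\item A diamond counts as satisfied only if its witnesses are separated by
  disequations.
\item $\R T$ adds $\bx s0 t\,y$ whenever it is missing, but ignores the implicit
  loops of reflexive roles.
\end{itemize}
Their basic calculus $\Tb$ is for inputs without assertions. It defines
activity, $M$ and blocking for each role separately.

\begin{exa}\label{exa:gap}
The calculus $\Tx$ is incomplete. Let $c:=\bx r1(p\land\neg p)$, which says that
there is at most one $r$-successor, and let
\[
\Gamma:=\{\,Rr,\quad \neg p\,x,~\dia r0 p\,x,~c\,x,\quad
p\,y,~\dia r0 p\,y,~c\,y,~ryy\,\}.
\]
The role $r$ is simple, so $\Gamma$ is an input. It is unsatisfiable, since the
only successor of $x$ is $x$, where $p$ fails. Yet $\Gamma$ is open and maximal
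in $\Tx$. Each node has exactly one $r$-successor, so $\R\Box$ does not apply.
The diamond at $y$ is satisfied. The node $\bar x$ is blocked, because $\bar y$
is active and $M(\bar x)=M(\bar y)$.

The faulty step in~\cite{KSS} is claim (1) of the lemma preceding the
Pre-evidence Completion Theorem. It states that a blocked nominal has the same
successors as its blocker once the edges are copied, which overlooks the
implicit loop at the blocked nominal.

In $\Cc$, the literal $\neg p$ keeps $\bar x$ from being blocked. Rule
$\R\Diamond$ adds $rxz$ and $p\,z$, and all three alternatives of $\R\Box$ for
$x$ and $z$ lead to closed branches.
\end{exa}

Graded boxes over reflexive roles are the only obstacle.

\begin{prop}
Theorem~\ref{thm:main}(1--3) holds for $\Tb$. For $\Tx$, part (1) always holds,
and parts (2) and (3) hold if the input has no box $\bx rn t$ with $n>0$ and $r$
reflexive.
\end{prop}

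\begin{proof}
Soundness is as before. The proof of Lemma~\ref{lem:count} applies with $M$ in
place of $P$ (for $\Tb$, to each role separately), and each expression
$\dia un t$ is expanded at most once. This gives (1) as before.

Let $\Gamma$ be open and maximal. Add the nominal axioms and, for each atom
$\dot z$ in $\Gamma$, the formulas $\neg\dot z\,x$ for all nominals
$x\notin\bar z$ of $\Gamma$. The two nominal rules ensure that no clash arises.
Now $(P,S)$ satisfies all evidence conditions, except that $(\Diamond)$ may fail
at blocked nodes for roles other than $u$.

Choose $X^*$ as in Theorem~\ref{thm:clone}, but with $M(X)\subseteq M(X^*)$ (for
$\Tb$, choose it for each role separately). Put $L:=P$ and
$F_r(X):=S_r(X)\cup S_r(X^*)$. This is a graph, and it differs from $(P,S)$ only
for blocked $X$ and $r\ne u$. There $S_r(X^*)$ meets all the demands that $X$
makes on its $r$-successors, so $(\Diamond)$ holds. Condition $(T)$, and
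$(\Box)$ for $n=0$, hold for both parts of the union. For a box with $n>0$, the
role $r$ is not reflexive, so $S_r(X)$ is empty and $F_r(X)=S_r(X^*)$. Hence
$(L,F)$ is evident, and Theorem~\ref{thm:model} gives (2). Part (3) follows as
before.
\end{proof}

\section{Conclusion}

We have shown that a cumulative calculus with five rules and pattern-based
blocking decides graded hybrid logic with global modalities, reflexivity,
transitivity and role hierarchies in \NExp. Apart from a routine model existence
argument, the proof consists of one transposition per blocked node and one
count. With grades in binary the bound is optimal, as basic modal logic with
global counting is already \NExp-hard~\cite{ZST}. For $\mathcal{SHOQ}$ with
unary grades there is an \textsc{ExpTime} tableau procedure, based on global
caching and integer programming~\cite{NG}.

Full patterns block less often than the patterns of~\cite{KSS}, and the nominal
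axioms cause additional case distinctions. We have not measured the practical
cost of either. Cloning relies on choosing the successors of each node
independently of all others. It therefore does not extend as it stands to
converse modalities, or to graded boxes over transitive roles, which are treated
in~\cite{KS3}.

\end{document}
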